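\documentclass[pra,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}

\begin{document}

\title{A near-quadratic Gaussian Boson Sampling emulator that is accurate at every fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian boson sampling experiments are validated largely through marginals and cumulants. The emulator of Dodd \emph{et al.} approximates these up to order $K$ on $M$ modes with $\Oh(M^K)$ time and memory, and has no error bound. We prove that the exponent need not depend on the order. Fix any $A$ and $\delta>0$. For all but a negligible fraction of Haar-random interferometers with linearly many squeezed inputs, we give a classical sampler whose marginal on every set of at most $M^{1-\delta}$ modes is within total variation distance $M^{-A}$ of the ground truth. It uses $\Oh(M^2)$ memory and $\Ot(M^2)$ operations per sample, under an explicit condition on the losses that holds at the high-brightness Jiuzhang parameters. A second sampler needs no losses at all and runs in the time of a matrix multiplication, up to logarithms. Both cover threshold and photon-number-resolving detectors. The guarantees are asymptotic and concern marginals, not the full distribution.
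\end{abstract}

\maketitle

Gaussian boson sampling (GBS)~\cite{hamilton} underlies a series of claims of quantum computational advantage~\cite{j2,j3,borealis}. The output distributions of these experiments cannot be tabulated, so the devices are validated on statistics that can be, chiefly marginals on a few modes and the cumulants built from them. Such a test is informative only if it is expensive to pass classically.

Until now, the cost of reproducing these statistics has grown with their order. The samplers of Villalonga \emph{et al.}~\cite{villalonga} have a cost exponential in the order. Dodd \emph{et al.}~\cite{dodd} truncate a cumulant expansion at order $K$ and sample in $\Oh(M^K)$ time and memory. With $K=5$ they match or outperform 144-mode experiments, using far fewer resources than tensor networks~\cite{oh}. The positive-$P$ sampler of Goodman \emph{et al.}~\cite{goodman} has quadratic cost and performs well on thousands of modes, but its correction step targets only first and second moments. For the emulators of Refs.~\cite{dodd,goodman}, the evidence of accuracy is numerical.

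Rigorous simulations cover other regimes. Those valid for every interferometer under pure loss need the transmission $\eta$ to vanish as the system grows~\cite{qi,lim1}. For Haar-random interferometers, constant loss is now known to make single-photon sampling easy~\cite{go,lim2}, and there are related results for thermal loss~\cite{angrisani}. For GBS, Lim~\cite{lim2} samples the full distribution to error $\epsilon$ in time $\mathrm{poly}(M,1/\epsilon)$ at fixed $\eta<1$. That result requires a common squeezing $r$, and either no vacuum inputs or $\eta\cosh 2r<1$. The bright experiments studied in Ref.~\cite{dodd} have many vacuum inputs and $\eta\cosh2r$ well above one. Moreover, a cumulant of order $k$ is at most about $M^{-k/2}$, so resolving it through a bound of this form again raises the exponent with $k$.

In this work we remove the dependence of the exponent on the order, and we prove the accuracy of the resulting emulators. The first one rounds the intensities of a classical Gaussian field. One parameter per mode, given in closed form, makes the leading term of every cumulant correct at once. A rejection step of cost $\Ot(M^2)$ then reduces the error to any prescribed inverse power of $M$. The second emulator also covers lossless devices. To our knowledge, these are the first samplers for nonclassical GBS proved to match cumulants of any fixed order with an exponent independent of that order.

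\section{Emulator description}

\subsection{Pre-processing the ground truth}

The ground truth is a zero-mean Gaussian state with covariance matrix $\sigma$, with losses included. Let $p$ be the law of its photon counts $(n_1,\dots,n_M)$, and $p_S$ its marginal on $S\subseteq[M]$. Threshold and pseudo-photon-number-resolving outcomes arise by processing each $n_i$ separately, so our total variation bounds apply to them too.

We split the normally ordered covariance $\Sigma=\sigma/\hbar-I/2$ into $2\times2$ blocks, one for each pair of modes, and write
\begin{equation}
\Sigma_{ij}=\sqrt{\nu_i\nu_j}\,(\delta_{ij}I+O_{ij}).
\end{equation}
Here $\nu_i>0$ is a reference photon number. The real symmetric matrix $O$ measures the departure from independent thermal light. The state is nonclassical exactly when $I+O$ has a negative eigenvalue.

We call $O$ \emph{flat} if all its entries have modulus at most
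\begin{equation}
\mu=M^{-1/2}\log M .
\end{equation}
We call a set $S$ \emph{$\delta$-small} if $|S|\le M^{1-\delta}$ and its principal submatrix has operator norm $\|O_S\|\le M^{-\delta/3}$. For flat $O$ and large $M$, every set of at most $M^{1/2-\delta}$ modes is $\delta$-small, because $\|O_S\|\le2|S|\mu$.

In the \emph{Haar model}, the input has normally ordered covariance $\nu(I+O_{\rm in})$, with $\Tr O_{\rm in}=0$ and $\|O_{\rm in}\|\le B$ for a constant $B$. It passes through a Haar-random interferometer with real representation $R$, and then reaches detectors of efficiencies $\eta_i>0$. Thus
\begin{equation}
O=R\,O_{\rm in}R^{\mathsf T},\qquad \nu_i=\eta_i\nu .
\end{equation}
The input may contain vacua, unequal or two-mode squeezers, unequal losses and thermal noise. For example, $N$ squeezers of parameter $r$ at transmission $\eta$ give
\begin{equation}
\nu=\frac{\eta N\sinh^2r}{M},\qquad \|O_{\rm in}\|\le\frac MN(1+\coth r).
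\end{equation}
The model therefore includes every fixed $r>0$, every fixed ratio $N/M$ and every $0<\eta\le1$.

We call a quantity \emph{negligible} if it decays faster than every power of $M$. Appendix~\ref{app:haar} shows that in the Haar model, except with negligible probability, $O$ is flat and \emph{every} set of at most $M^{1-\delta}$ modes is $\delta$-small.

Pre-processing consists of choosing $\Lambda\ge1$ with $O\succeq-\Lambda I$, factorizing $I+O/\Lambda$, and computing
\begin{equation}\label{eq:t}
s_i=\ln(1+1/\nu_i),\qquad t_i=\frac{\Lambda}{(1+\nu_i)s_i}.
\end{equation}
No cumulant is computed or stored.

\subsection{The sampling algorithm}

Suppose that all $t_i\le1$. One sample is produced as follows.
\begin{enumerate}
\item Draw $g=(g_1,\dots,g_M)$, with $g_i\in\mathbb R^2$, from $\mathcal N(0,I+O/\Lambda)$. Set $u_i=|g_i|^2/2$.
\item Independently, draw a vector of \emph{reserve counts} $(n'_1,\dots,n'_M)$.
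\item Independently for each mode, output $\lfloor u_i/s_i\rfloor$ with probability $t_i$, and $n'_i$ otherwise.
\end{enumerate}
In the \emph{bare} emulator the $n_i'$ are independent geometric variables on $\{0,1,\dots\}$ with means $\nu_i$. Its cost is one matrix--vector product.

\begin{proposition}\label{prop:bare}
Let $O$ be flat and all $t_i\le1$. For fixed $k\ge2$, the click cumulant of any $k$ distinct modes is $\Oh(\mu^k)$, and the bare emulator reproduces it with error $\Oh(\mu^{k+1})$.
\end{proposition}

The \emph{corrected} emulator draws the reserve counts from a slightly correlated law, designed to cancel the remaining error. Write $q$ for the output law of a sampler.

\begin{theorem}\label{thm:1}
Fix $A\ge1$, $\delta\in(0,1)$ and $\varepsilon>0$, and let $M$ be large. Suppose that $O$ is flat and that $t_i\le1-\varepsilon$ for all $i$. After $\Oh(M^3)$ pre-processing, the corrected emulator uses $\Ot(M^2)$ operations per sample and $\Oh(M^2)$ memory, and
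\begin{equation}\label{eq:main}
d_{\rm TV}(p_S,q_S)\le M^{-A}
\end{equation}
for every $\delta$-small set $S$.
\end{theorem}

\subsection{Removing the condition on losses}

When some $t_i>1$, step 3 is not defined. Our second emulator instead draws the intensities $u_i$ by rejection sampling from independent exponential variables, and outputs Poisson counts of means $\nu_iu_i$. Its acceptance weight is built in Appendix~\ref{app:thm2}. Let $\omega$ be an exponent with which square matrices can be multiplied, for instance $\omega=2.38$.

\begin{theorem}\label{thm:2}
Fix $A\ge1$, $\delta\in(0,1)$ and $B$. There is a classical sampler for the Haar model that uses $\Ot(M^\omega)$ operations per sample and $\Oh(M^2)$ memory. Except with negligible probability over the interferometer, it satisfies Eq.~\eqref{eq:main} simultaneously for all $S$ with $|S|\le M^{1-\delta}$.
\end{theorem}

\section{Comparison to experiments}

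\subsection{Validation tests}

Equation~\eqref{eq:main} implies that a record of $m$ independent samples, restricted to any one of these sets, is within $mM^{-A}$ of a record drawn from the ground truth. Statistics that combine all the modes are also controlled.

\begin{corollary}
Fix $k$, and take $A$ large enough in Theorem~\ref{thm:1} or~\ref{thm:2}. Consider the click variables of at most $M^k$ independent samples. Every polynomial in these variables of degree at most $k$, with coefficients bounded by $M^k$, has the same expectation under $p$ and $q$ up to $M^{-k}$.
\end{corollary}

\begin{proof}
The expectation of a monomial is a product of at most $k$ marginal probabilities, each on at most $k$ modes. It changes by at most $kM^{-A}$, and there are polynomially many monomials.
\end{proof}

The corollary covers every fixed moment of the total and binned click numbers. It also covers the means and variances of cumulant estimators, and of the sums from which slopes and Pearson coefficients are formed in Ref.~\cite{dodd}.

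\subsection{High-brightness Jiuzhang parameters}

For uniform transmission $\eta$ and largest squeezing $r$, the smallest eigenvalue of $\Sigma$ is $-\tau$, where $\tau=\eta(1-e^{-2r})/2<\eta/2$. Taking $\Lambda=1+\tau/\nu$, the condition $t_i<1$ reads
\begin{equation}\label{eq:cond}
\tau<\tau_*(\nu)=\nu(1+\nu)\ln(1+1/\nu)-\nu .
\end{equation}
The function $\tau_*$ is increasing, since $\ln(1+1/\nu)>2/(2\nu+1)$, and $\tau_*(1/4)>1/4$. Hence Eq.~\eqref{eq:cond} holds at any squeezing whenever $\eta\le1/2$ and $\nu\ge1/4$.

The configurations J2-P65-5 and J3-high have $\nu=0.975$ and $\nu=0.81$~\cite{dodd}, which give $\tau_*\approx0.384$ and $0.369$. At these densities Eq.~\eqref{eq:cond} holds for all $\eta\le0.73$, while the experimental transmissions are near one half~\cite{oh}. For comparison, $N/M=50/144$ and $\nu=0.975$ give $\eta\cosh2r=\eta+2\nu M/N>5.6$, far outside the range treated in Ref.~\cite{lim2}. Settings of low brightness or high transmission that violate Eq.~\eqref{eq:cond} are covered by Theorem~\ref{thm:2}.

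These statements concern large systems with the same parameters as the experiments. We have run no simulations, and make no claim about the error at $M=144$.

\section{Cost estimation and scaling}

We count real arithmetic operations, elementary functions and draws from standard one-dimensional laws at unit cost. All running times are worst case. The notation $\Ot$ hides a power of $\log M$.

Both theorems use an expansion truncated at order
\begin{equation}\label{eq:K}
K=\lceil 6A/\delta\rceil .
\end{equation}
Its terms are sums over as many as $M^K$ tuples of modes, and a larger fixed power for Theorem~\ref{thm:2}. We never evaluate these sums. Rejection sampling needs only an unbiased estimate of the acceptance weight, with noise small enough to keep it positive. Polylogarithmically many matrix--vector products supply such an estimate in Theorem~\ref{thm:1}, and polylogarithmically many matrix products do so in Theorem~\ref{thm:2}.

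The constants and the power of the logarithm grow with $K$, and we have not optimized them. The power of $M$ does not grow. In Theorem~\ref{thm:1}, a sample costs as much as reading the covariance matrix, up to logarithms. Samples are independent and can be generated in parallel.

\section{Discussion}

Dodd \emph{et al.} suggest that hardware should preserve correlations of higher order, because emulators of low order scale well. Our results show that, for well-mixing interferometers, raising the order of a cumulant test to any larger constant does not raise the exponent of the classical cost. By Theorem~\ref{thm:2}, even removing all losses leaves that cost subcubic.

We do not approximate the full distribution, and we give no guarantee for cross-entropy scores. Indeed, the sampler of Theorem~\ref{thm:2} cannot satisfy Eq.~\eqref{eq:main} for $S=[M]$ in general. Lossless squeezed light has an even total photon number, whereas Poisson counting of total intensity $x$ gives an odd total with probability $(1-e^{-2x})/2$. Full simulation of bright GBS with vacuum inputs is not settled here. Neither is the case of structured networks for which $O$ is not flat.

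\section{Methods}

\subsection{Why one parameter per mode suffices}

If $I+O_S\succ0$, the reduced state on $S$ is a mixture of coherent states, even when the global state is nonclassical. Its counts are obtained by drawing $g\sim\mathcal N(0,I+O_S)$, setting $u_i=|g_i|^2/2$, and drawing $n_i\sim\mathrm{Poisson}(\nu_iu_i)$~\cite{rahimi}.

The Laguerre polynomials $L_0=1$, $L_1=1-u,\dots$ are orthonormal for the exponential law of mean one. Relative to independent exponentials, the intensities have the density (Appendix~\ref{app:laguerre})
\begin{equation}\label{eq:lag}
f=\sum_{d\in\mathbb N^S}c_d\prod_iL_{d_i}(u_i),
\end{equation}
where, with $Z=\bigoplus_i z_iI_2$,
\begin{equation}\label{eq:c}
\sum_dc_dz^d=\det(I+ZO)^{-1/2}.
\end{equation}
The coefficient $c_d$ is homogeneous of degree $|d|=\sum_id_i$ in $O$. We call $|d|$ the \emph{order}, and write $f^{(\ell)}$ for the part of order $\ell$.

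Poisson counting turns an exponential intensity into a geometric count of mean $\nu_i$. Relative to independent geometric counts, $p_S$ therefore has the density
\begin{equation}\label{eq:P}
P[a]=\sum_{d\in\mathbb N^S}c_d\prod_{i\in\supp d}a_{i,d_i}(n_i),
\end{equation}
where $a_{i,j}(n)=\E[L_j(u)\mid n]$ for exponential $u$. Given $n$, the intensity has a gamma law of mean $(n+1)/(1+\nu_i)$, so
\begin{equation}
a_{i,1}(n)=\frac{\nu_i-n}{1+\nu_i}.
\end{equation}

The variable $\lfloor u/s_i\rfloor$ is also geometric with mean $\nu_i$. Replacing $O$ by $O/\Lambda$ multiplies $c_d$ by $\Lambda^{-|d|}$. The bare emulator thus has density $P[\tilde a]$, where for $j\ge1$
\begin{equation}
\tilde a_{i,j}(n)=t_i\Lambda^{-j}\,\E\big[L_j(u)\,\big|\,\lfloor u/s_i\rfloor=n\big].
\end{equation}
The exponential law is memoryless, so the conditional mean of $u$ here is $s_in$ plus a constant. The constant is fixed by $\E u=1$. Using Eq.~\eqref{eq:t}, we obtain
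\begin{equation}\label{eq:match}
\tilde a_{i,1}(n)=\frac{t_is_i}{\Lambda}(\nu_i-n)=a_{i,1}(n).
\end{equation}
Hence all terms of Eq.~\eqref{eq:P} with every $d_i\le1$ are exact, however many modes they involve.

\begin{proof}[Proof of Proposition~\ref{prop:bare}]
Let $|S|=k$. For $|z_i|\le1/(4k\mu)$ we have $\|ZO_S\|\le1/2$, so $|\det(I+ZO_S)|^{-1/2}\le2^k$. Parseval's identity gives $\|f^{(\ell)}\|_2\le2^k(4k\mu)^\ell$. Conditional expectation is a contraction, so the same bound holds for the parts of order $\ell$ of $P[a]$ and $P[\tilde a]$.

Center each click variable at its mean under the geometric law. The joint moment over $T\subseteq S$ then receives only terms with $\supp d=T$, and is $\Oh(\mu^{|T|})$. By Eq.~\eqref{eq:match}, the two moments differ by $\Oh(\mu^{|T|+1})$. A cumulant is a fixed combination of products of such moments over partitions of $S$, which proves both claims.
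\end{proof}

\subsection{Origin of the tools}

Thresholding a classical Gaussian field has been used before as a model of GBS~\cite{lacour}. Expansions like Eq.~\eqref{eq:lag} go back to Ref.~\cite{kp}. Our estimator uses color coding~\cite{ayz}, and Lim~\cite{lim2} already combines color coding with orthogonal expansions and clipped rejection sampling. The dominance and asymptotic normality of cycle terms are familiar from spin glasses~\cite{alr}. We establish what we need of them with contraction estimates in the style of Ref.~\cite{np} and a four-cycle bound in the style of Ref.~\cite{cgw}.

Our additions are the calibration~\eqref{eq:match}, the correction through reserve counts, the estimator whose exponent is independent of the order, and the positive completion in Appendix~\ref{app:thm2}.

\onecolumngrid
\appendix
\section*{Appendices}

Appendix~\ref{app:laguerre} bounds the tail of the expansion on large sets of modes. Appendix~\ref{app:diagrams} develops the algorithmic tools. Appendix~\ref{app:thm1} proves Theorem~\ref{thm:1}, and Appendices~\ref{app:haar} and~\ref{app:thm2} prove Theorem~\ref{thm:2}. Throughout, $M$ is large and constants may depend on $A,\delta,\varepsilon,B$.

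\section{Expansion of probabilities in Laguerre polynomials}\label{app:laguerre}

\begin{lemma}\label{lem:tail}
Let $O$ be flat, let $S$ be $\delta$-small, and put $\rho=M^{\delta/6}$. Then the intensities on $S$ have the density~\eqref{eq:lag}, and $\|f^{(\ell)}\|_2\le2\rho^{-\ell}$ for every $\ell\ge0$.
\end{lemma}

\begin{proof}
Take $z_j=e^{i\theta_j}$ with independent uniform phases. Set $Y=\rho ZO_S$, so that $\|Y\|\le M^{-\delta/6}\le1/2$, and set $J(\theta)=-\operatorname{Re}\Tr\log(I+Y)$. Parseval's identity gives
\begin{equation}
\sum_{d\in\mathbb N^S}\rho^{2|d|}c_d^2=\E\,|\det(I+Y)|^{-1}=\E e^{J}.
\end{equation}
Expanding the logarithm shows that $\E J=0$. We will show that $\E e^J\le1+o(1)$.

Let $h(\theta)$ be the Euclidean norm of the diagonal of $Y(I+Y)^{-1}=I-(I+Y)^{-1}$. The derivative $\partial J/\partial\theta_j$ is bounded by the modulus of the sum of the two diagonal entries belonging to mode $j$. Hence $|\nabla J|^2\le2h^2$. The resolvent identity gives
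\begin{equation}
|h(\theta)-h(\theta')|\le4\|Y-Y'\|_F\le4\sqrt2\,M^{-\delta/6}|\theta-\theta'|.
\end{equation}

Polynomials of different homogeneous degrees in $z$ are orthogonal, so $\E h^2=\sum_{k\ge1}\sum_\alpha\E|(Y^k)_{\alpha\alpha}|^2$, where $\alpha$ runs over the $2|S|$ rows. The terms with $k>6/\delta$ contribute at most $\sum_{k>6/\delta}2M^{1-\delta k/3}=o(1)$. For each $k\le6/\delta$, the entry $(Y^k)_{\alpha\alpha}$ has at most $|S|^{k-1}$ monomials, with coefficients $\Oh(\rho^k\mu^k)$. That value of $k$ contributes $\Oh((\rho^2|S|\mu^2)^k)=o(1)$. Thus $\E h^2=o(1)$.

Write $\theta_j=2\pi\Phi(x_j)$, with $x$ standard Gaussian and $\Phi$ the normal distribution function. This map is $\sqrt{2\pi}$-Lipschitz. The Maurey--Pisier inequality~\cite{pisier} states that $\E e^{G-\E G}\le\E e^{\pi^2|\nabla G|^2/8}$ for a smooth Lipschitz function $G$ of a standard Gaussian vector. It gives
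\begin{equation}
\E e^J\le\E e^{\pi^3h^2/2}=1+o(1).
\end{equation}
The last step is Gaussian concentration: as a function of $x$, both the mean and the Lipschitz constant of $h$ are $o(1)$. This proves the norm bound.

It remains to identify $f$. For small $z$, the Laguerre generating function and a Gaussian integral over $g\sim\mathcal N(0,I+O_S)$ give
\begin{equation}
\E\prod_{i\in S}\frac{e^{-u_iz_i/(1-z_i)}}{1-z_i}=\det\big(I-Z+Z(I+O_S)\big)^{-1/2}=\det(I+ZO_S)^{-1/2}.
\end{equation}
So the true law and the signed measure with density $f$ have the same moments. Both have exponential moments near zero, the latter by the Cauchy--Schwarz inequality. They therefore coincide.
\end{proof}

\section{Diagrams and their estimation}\label{app:diagrams}

Let $\xi_1,\dots,\xi_M$ be independent reference variables. They will be either geometric counts or exponential intensities. Norms and expectations refer to this product law, together with any randomness used by an estimator.

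We write $X\prec x$ if $\|X\|_q\le(q\log M)^Cx$ for all $q\ge2$, with a constant $C$. Such bounds can be multiplied, by H\"older's inequality. Markov's inequality with $q=\log^2M$ shows that they imply $|X|\le e(\log M)^{3C}x$, except with negligible probability.

\subsection{The disjoint product}

Every square-integrable function is an orthogonal sum $F=\sum_{T\subseteq[M]}F_T$. The component $F_T$ depends only on the variables in $T$ and has mean zero in each of them. Define
\begin{equation}
F\circ G=\sum_{T\cap T'=\emptyset}F_TG_{T'} .
\end{equation}
This product is commutative and associative. Taking the marginal on $S$ discards the components with $T\not\subseteq S$, and so respects the product. If the components of $F$ and $G$ involve at most $\ell$ and $\ell'$ variables respectively, then the Cauchy--Schwarz inequality over the splittings of each set gives
\begin{equation}\label{eq:prod}
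\|F\circ G\|_2\le2^{(\ell+\ell')/2}\|F\|_2\|G\|_2 .
\end{equation}

\subsection{Diagram sums}

A \emph{diagram} is a multigraph of bounded size, with loops allowed, in which every degree is positive and even. Each half-edge is labelled by one of the two quadratures. A vertex of degree at least four is a \emph{branch vertex}. A connected diagram with no branch vertex is a cycle, possibly of length one or two. If a diagram has $v$ vertices, $b$ branch vertices and $\ell$ edges, then
\begin{equation}\label{eq:count}
\ell\ge v+b .
\end{equation}
Its \emph{diagram sum} is
\begin{equation}
D=\sum_{\iota}\ \prod_{\text{edges }e}O_e(\iota)\prod_{\text{vertices }x}\varphi_{x,\iota(x)}(\xi_{\iota(x)}).
\end{equation}
Here $\iota$ runs over the injections of the vertices into $[M]$, and $O_e(\iota)$ is the entry of $O$ selected by the modes and quadratures at the ends of $e$. The \emph{vertex functions} $\varphi_{x,i}$ have mean zero and satisfy $\varphi_{x,i}\prec1$ uniformly.

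For fixed $j\ge1$, the functions $L_j$, $a_{i,j}$ and $\tilde a_{i,j}$ qualify, the last two by Jensen's inequality. Each can be evaluated in constant time. The disjoint product of two diagram sums is the sum for the disjoint union of their diagrams.

By Eq.~\eqref{eq:c}, $c_d$ is $\prod_i(-1/2)^{d_i}/d_i!$ times the Wick expansion of $\prod_i|g_i|^{2d_i}$ with covariance $O$. This is a polynomial identity, so it holds for indefinite $O$ as well. Each Wick pairing is a diagram on $\supp d$, with degree $2d_i$ at mode $i$, and its weight factorizes over connected components.

Regard $P[a]$ as a formal series on all of $[M]$, graded by order. Let $C[a]$ be the same series restricted to nonempty connected diagrams. The factorization says that
\begin{equation}\label{eq:exp}
P[a]=\exp_\circ C[a].
\end{equation}
At each order, both sides are finite linear combinations of diagram sums, with coefficients independent of $M$.

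\begin{lemma}\label{lem:diag}
Let $O$ be flat and let $D$ be a diagram sum.

(a) $D\prec M^{-b/2}$. If $|S|\le M^{1-\delta}$, the marginal of $D$ on $S$ has $L^2$ norm $\Oh(\rho^{-\ell})$.

(b) For every integer $m\ge1$ there is an estimator $\widehat D$ with $\E[\widehat D\mid\xi]=D$ and $\widehat D-D\prec m^{-1/2}$, uniformly in $m$. It costs $\Oh(mM^2)$ operations if every component has a branch vertex, and $\Oh(mM^\omega)$ operations in general. It uses $\Oh(M^2)$ memory.
\end{lemma}

\begin{proof}
For martingale differences and $q\ge2$, Burkholder's inequality~\cite{burkholder} and Minkowski's inequality give
\begin{equation}\label{eq:burk}
\Big\|\sum_iX_i\Big\|_q\le q\Big(\sum_i\|X_i\|_q^2\Big)^{1/2}.
\end{equation}
It follows that, for any deterministic coefficients $Q(\iota)$ on injections,
\begin{equation}\label{eq:chaos}
\sum_\iota Q(\iota)\prod_x\varphi_{x,\iota(x)}(\xi_{\iota(x)})\ \prec\ \Big(\sum_\iota Q(\iota)^2\Big)^{1/2}.
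\end{equation}
To see this, fix which vertex receives the largest index, and group the terms by that index. The groups are martingale differences. Each is a vertex function times an independent sum of the same form with one vertex fewer. Equation~\eqref{eq:chaos} follows from Eq.~\eqref{eq:burk} by induction.

For (a), Eqs.~\eqref{eq:chaos} and~\eqref{eq:count} give $D\prec M^{v/2}\mu^\ell\prec M^{-b/2}$. On $S$, the corresponding bound is $|S|^{v/2}\mu^\ell\prec M^{-\delta\ell/2}$. The gap between this and $\rho^{-\ell}=M^{-\delta\ell/6}$ absorbs the logarithms.

For (b), color each mode independently and uniformly by a vertex of the diagram. Also choose an independent uniform mode $j_x$ for each branch vertex $x$. Keep only the maps $\iota$ that send each vertex to a mode of its own color and each branch vertex $x$ to $j_x$. These maps are automatically injective. Multiply the restricted sum by $v^vM^b$.

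Each injection is kept with probability $v^{-v}M^{-b}$, so this estimate is unbiased. Given the random choices, it has at most $M^{v-b}$ terms. By Eqs.~\eqref{eq:chaos} and~\eqref{eq:count} it is
\begin{equation}
\prec M^bM^{(v-b)/2}\mu^\ell\prec M^{(v+b-\ell)/2}\le1 .
\end{equation}
Let $\widehat D$ be the average of $m$ independent repetitions. Their errors are martingale differences, so Eq.~\eqref{eq:burk} gives $\widehat D-D\prec m^{-1/2}$.

Once the colors are imposed, no distinctness constraint remains. With the branch vertices fixed, the sum factorizes into paths between branch vertices and cycle components. A path contributes one entry of a product of boundedly many matrices, each diagonal or a submatrix of $O$. Matrix--vector products compute it in $\Oh(M^2)$ operations. A cycle contributes the trace of such a product, which costs $\Oh(M^\omega)$.
\end{proof}

\subsection{Rejection sampling from a signed density}

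\begin{lemma}\label{lem:rej}
Let $F-1$ be a linear combination of boundedly many diagram sums with bounded coefficients. Suppose that $F\ge c$ except with negligible probability, for a constant $c>0$. Then one can sample from a law whose density is within negligible $L^1$ distance of $F$. The cost is $\Ot(M^2)$ if every component of every diagram has a branch vertex, and $\Ot(M^\omega)$ in general.
\end{lemma}

\begin{proof}
Note that $\E F=1$. Apply Lemma~\ref{lem:diag}(b) with $m$ a sufficiently large power of $\log M$. This gives an unbiased estimate $\widehat F\prec1$ with $|\widehat F-F|\le c/2$, except with negligible probability. For a suitable polylogarithmic $L$, the event $\widehat F\notin[0,L]$ therefore has negligible probability.

Let $\overline F$ be $\widehat F$ clipped to $[0,L]$. By the Cauchy--Schwarz inequality, $\E|\overline F-\widehat F|$ is negligible. Draw $\xi$ from the reference law and accept it with probability $\overline F/L$, using fresh randomness in each trial. An accepted point has density $\E[\overline F\mid\xi]/\E\overline F$, which is within negligible distance of $F$. Stop after $\lceil L\log^2M\rceil$ trials, and return a fixed point in the negligible event that all of them fail.
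\end{proof}

\section{Accuracy of the corrected emulator}\label{app:thm1}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $K$ from Eq.~\eqref{eq:K}. Let $H=\sum_{j=0}^KH^{(j)}$ be the part of order at most $K$ of
\begin{equation}
\exp_\circ\big(C[a]-C[\tilde a]\big).
\end{equation}
By Eq.~\eqref{eq:match}, all cycles cancel in the exponent. So $H-1$ consists of diagrams in which every component has a branch vertex. Define
\begin{equation}
F=\sum_TH_T\prod_{i\in T}(1-t_i)^{-1}.
\end{equation}
This only rescales the vertex functions, by factors at most $1/\varepsilon$. Lemma~\ref{lem:diag}(a) gives $F-1\prec M^{-1/2}$.

The corrected emulator draws its reserve counts by applying Lemma~\ref{lem:rej} to $F$, at cost $\Ot(M^2)$. The rest of the algorithm is a Markov kernel. Up to a negligible error, we may therefore compute as if the reserve counts had the signed density $F$.

Fix a $\delta$-small set $S$, and replace every function by its marginal on $S$. Let $G$ be the density of the rounded intensities $\lfloor u_i/s_i\rfloor$ on $S$, which is given by Lemma~\ref{lem:tail} for $O/\Lambda$. Condition on the set $S'\subseteq S$ of modes that use their reserve count. The output then has density $\sum_{T\subseteq S\setminus S'}G_T\sum_{T'\subseteq S'}F_{T'}$. Averaging over $S'$ gives
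\begin{equation}
\sum_{T\cap T'=\emptyset}\Big(\prod_{i\in T}t_i\Big)G_T\,\Big(\prod_{i\in T'}(1-t_i)\Big)F_{T'}=P[\tilde a]\circ H .
\end{equation}
By Eq.~\eqref{eq:exp}, this agrees with $P[a]$ at every order up to $K$.

The parts of order $\ell$ of $P[a]$ and $P[\tilde a]$ are conditional expectations of $f^{(\ell)}$ and $\Lambda^{-\ell}f^{(\ell)}$, respectively. By Lemma~\ref{lem:tail}, both have norm at most $2\rho^{-\ell}$. Lemma~\ref{lem:diag}(a) gives $\|H^{(j)}\|_2=\Oh(\rho^{-j})$. A term of order $\ell$ involves at most $\ell$ modes, so Eq.~\eqref{eq:prod} yields
\begin{equation}
\big\|P[a]-P[\tilde a]\circ H\big\|_2\le\sum_{\ell>K}2\rho^{-\ell}+\Oh\Big(\sum_{j=0}^K\sum_{\ell>K-j}(\sqrt2/\rho)^{\ell+j}\Big)=\Oh(\rho^{-K-1}).
\end{equation}
Since $\rho^{-K-1}\le M^{-A-\delta/6}$ and the $L^2$ norm dominates the $L^1$ norm, Eq.~\eqref{eq:main} follows.
\end{proof}

\section{Haar-random interferometers}\label{app:haar}

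Greek indices run over the $2M$ quadratures. Define
\begin{equation}
W_{ij}=\|O_{ij}\|_F^2,\qquad \beta=\frac1{2(M-1)}\sum_{i\ne j}W_{ij}.
\end{equation}
Each row of $W$ sums to at most $2B^2$. Hence $\|W\|\le2B^2$ and $\beta\le2B^2$.

\begin{lemma}\label{lem:haar}
In the Haar model, the following hold except with negligible probability, for a constant $C$ depending only on $B$.

(a) $O$ is flat, and every set of at most $M^{1-\delta}$ modes is $\delta$-small.

(b) $\sum_{\alpha,\alpha'}O_{\alpha\alpha'}^4\le C$ and $\sum_\alpha O_{\alpha\alpha}^2\le C$.

(c) $\big|\sum_{i\ne j}(W_{ij}-2\beta/M)x_ix'_j\big|\le C\sqrt M$ for all $x,x'\in[-1,1]^M$.
\end{lemma}

\begin{proof}
We use concentration on the unitary group~\cite{meckes}. A function that is $L$-Lipschitz in Frobenius norm deviates from its mean by more than $t$ with probability at most $2e^{-cMt^2/L^2}$, for an absolute constant $c>0$. The map from the interferometer to $O$ is $2\sqrt2B$-Lipschitz. The group acts transitively on the unit sphere of $\mathbb R^{2M}$, so $\E O$ is a multiple of the identity. Its trace vanishes, so $\E O=0$.

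(a) Each entry exceeds $\mu$ in modulus with probability $e^{-\Omega(\log^2M)}$, which proves flatness. For a fixed unit vector $x$, the bound $|x^{\mathsf T}Ox|\le M^{-\delta/3}/2$ fails with probability $e^{-\Omega(M^{1-2\delta/3})}$. The norm $\|O_S\|$ is at most twice the maximum of $|x^{\mathsf T}Ox|$ over a $1/4$-net of size $9^{2|S|}$. The nets for all the sets $S$ contain only $e^{\Oh(M^{1-\delta}\log M)}$ vectors, so a union bound applies.

(b) The tail bound gives $\E O_{\alpha\alpha'}^2=\Oh(M^{-1})$ and $\E O_{\alpha\alpha'}^4=\Oh(M^{-2})$. So the $\ell^4$ norm of the entries and the $\ell^2$ norm of the diagonal have bounded means. Both have bounded Lipschitz constants, and hence exceed their means by one with probability $e^{-\Omega(M)}$.

(c) By bilinearity it suffices to treat sign vectors. Let $Z_x=\bigoplus_ix_iI_2$. The function $\sum_{i,j}W_{ij}x_ix'_j=\Tr(Z_xOZ_{x'}O)$ is $\Oh(\sqrt M)$-Lipschitz. With a large enough constant, a union bound shows that all $4^M$ of these functions lie within $\Oh(\sqrt M)$ of their means.

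The terms with $i=j$ contribute $\Oh(\log^2M)$ by flatness, and $\Oh(1)$ in expectation. By permutation invariance, $\E W_{ij}$ has a common value $\overline W$ for $i\ne j$. This proves (c) with $\overline W$ in place of $2\beta/M$. Taking all signs positive shows that $|\overline W-2\beta/M|=\Oh(M^{-3/2})$, which completes the proof.
\end{proof}

\section{The emulator for arbitrary transmission}\label{app:thm2}

Fix $O$ as in Lemma~\ref{lem:haar}. The reference variables are now exponential intensities, and $y_i=L_1(u_i)$ has mean zero and variance one. Cycles no longer cancel, and a truncation of Eq.~\eqref{eq:lag} on all $M$ modes need not be nearly positive. We will restore positivity by adding only terms of Laguerre degree above $K$.

Expand $\log\det$ in Eq.~\eqref{eq:c}, and discard the monomials divisible by some $z_i^2$. This shows that the terms of Eq.~\eqref{eq:lag} with every $d_i\le1$ form the series $\exp_\circ(\sum_kC_k)$, where
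\begin{equation}
C_k=\frac{(-1)^k}{2k}\sum_{i_1,\dots,i_k\ \text{distinct}}\Tr(O_{i_1i_2}\cdots O_{i_ki_1})\,y_{i_1}\cdots y_{i_k}.
\end{equation}
We separate the mean part of $C_2$ by setting
\begin{equation}
X_0=\sqrt{\beta/M}\sum_iy_i,\qquad X_2=C_2-\tfrac12X_0\circ X_0=\tfrac14\sum_{i\ne j}(W_{ij}-2\beta/M)y_iy_j .
\end{equation}
Put $X_k=C_k$ for $k=1$ and for $3\le k\le K$, and let $X=X_1+\dots+X_K$. We treat $X_0$ as a one-vertex diagram whose loop has weight $\sqrt{\beta/M}\le\mu$. Lemmas~\ref{lem:diag} and~\ref{lem:rej} apply to such loops unchanged.

Since $\Tr O=0$, we have $\E[X_0X]=0$. Both variances are bounded by a constant $V$ that depends only on $B$ and $K$. Indeed, $\E X_0^2=\beta$ and $\|X_0\circ X_0\|_2^2\le2\beta^2$. Lemma~\ref{lem:haar}(b) bounds $\E C_1^2$ and $\|W\|_F$. For $k\ge2$,
\begin{equation}
\E C_k^2\le k!\,\Tr W^k\le k!\,\|W\|_F^2\|W\|^{k-2}.
\end{equation}

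\subsection{Disjoint products of cycles}

\begin{lemma}\label{lem:wick}
For each fixed polynomial $\Psi(x_0,x_1)$, let $\Psi_\circ(X_0,X)$ be its value when products are taken with $\circ$. Put $\beta'=\E X^2$. Then
\begin{equation}
\Psi_\circ(X_0,X)-\big(e^{-(\beta\partial_0^2+\beta'\partial_1^2)/2}\Psi\big)(X_0,X)\prec M^{-1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Each of $X_0,\dots,X_K$ has the form $\sum Q(i_1,\dots,i_k)y_{i_1}\cdots y_{i_k}$, where $k$ is its degree. Its kernel $Q$ is supported on distinct indices and has entries $\prec M^{-k/2}$. In particular, the $\ell^2$ norm of $Q$ is $\prec1$.

\emph{Step 1: operator norms of the kernels.} Split the $k\ge2$ slots of $Q$ into two nonempty groups, and view $Q$ as a matrix $Q(\mathbf i,\mathbf j)$. We claim that, uniformly over vectors $x,x'$ with entries in $[-1,1]$,
\begin{equation}\label{eq:cut}
\sum_{\mathbf i,\mathbf j}Q(\mathbf i,\mathbf j)\,x_{\mathbf i}\,x'_{\mathbf j}\prec M^{(k-1)/2}.
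\end{equation}
For $k=2$ this is Lemma~\ref{lem:haar}(c).

For $k\ge3$, dropping distinctness changes the sum by $\prec M^{k/2-1}$. Expand the trace over quadratures, and choose an edge of the cycle that joins the two groups. No other edge joins the same two vertices. When the other $k-2$ indices are fixed, the sum over the ends of this edge is a bilinear form in a submatrix of $O$, bounded by $BM\mu^{k-1}$. Summing over the fixed indices proves Eq.~\eqref{eq:cut}.

Applying Eq.~\eqref{eq:cut} to the inner sum below gives
\begin{equation}\label{eq:op}
\|Q\|^4\le\Tr(QQ^{\mathsf T})^2=\sum_{\mathbf i',\mathbf j'}Q(\mathbf i',\mathbf j')\sum_{\mathbf i,\mathbf j}Q(\mathbf i,\mathbf j)Q(\mathbf i,\mathbf j')Q(\mathbf i',\mathbf j)\prec M^kM^{-3k/2}M^{(k-1)/2}=M^{-1/2}.
\end{equation}

\emph{Step 2: a product rule.} Let $Y,Y_1,\dots,Y_r$ be chosen from $X_0,\dots,X_K$, with kernels $Q,Q_1,\dots,Q_r$. We show that
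\begin{equation}\label{eq:rule}
Y\cdot(Y_1\circ\dots\circ Y_r)=Y\circ Y_1\circ\dots\circ Y_r+\sum_{j=1}^r\E[YY_j]\;Y_1\circ\dots\circ Y_{j-1}\circ Y_{j+1}\circ\dots\circ Y_r+\mathcal E,
\end{equation}
with $\mathcal E\prec M^{-1/8}$. Let $\ell$ be the total degree of the left side. Sort its terms by which slots of $Q$ share their index with which slots of $Q_1,\dots,Q_r$. The terms with no shared index give the first term on the right.

For each shared index write $y_i^2=1+(y_i^2-1)$. Suppose that $m$ shared indices take the constant and $m'$ take the centered square. Sum over the first $m$. What remains has the form~\eqref{eq:chaos}, with $\ell-2m-m'$ indices and coefficients $\prec M^{m-\ell/2}$. It is $\prec M^{-m'/2}$, so it belongs to $\mathcal E$ when $m'\ge1$.

Now let $m'=0$ and $m\ge1$. Removing the distinctness restrictions on the $m$ summed indices changes each coefficient by $\prec M^{m-1-\ell/2}$. By Eq.~\eqref{eq:chaos}, the resulting error is $\prec M^{-1}$. The coefficient is now an ordinary tensor contraction of $Q$ with $Q_1\otimes\dots\otimes Q_r$.

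Contract $Q$ first with one kernel $Q_j$ that it touches. Unless this uses all slots of both kernels, one of them acts as a matrix of the kind treated in Step 1. By Eq.~\eqref{eq:op}, the result then has $\ell^2$ norm $\prec M^{-1/8}$. Each remaining kernel multiplies this bound by a factor $\prec1$, by the Cauchy--Schwarz inequality. Such terms belong to $\mathcal E$, again by Eq.~\eqref{eq:chaos}. The complete contractions of $Q$ with $Q_j$, summed over bijections of their slots, equal $\E[YY_j]$. This proves Eq.~\eqref{eq:rule}.

\emph{Step 3: induction.} By linearity, Eq.~\eqref{eq:rule} also holds when the factors are chosen from $\{X_0,X\}$. These variables are uncorrelated, with variances $\beta$ and $\beta'$. Up to $\mathcal E$, the rule is therefore the three-term recurrence of the Hermite polynomials $e^{-(\beta\partial_0^2+\beta'\partial_1^2)/2}x_0^jx_1^k$. Since $X_0,X\prec1$, induction on $j+k$ proves the lemma for monomials, and hence for $\Psi$.
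\end{proof}

\subsection{A positive completion}

\begin{lemma}\label{lem:pos}
For every $K$ and $V>0$ there is a polynomial $w$ on $\mathbb R^2$, with $\inf w>0$, such that
\begin{equation}
\Psi=e^{V(\partial_0^2+\partial_1^2)/2}w
\end{equation}
has the same Taylor coefficients as $e^{x_0^2/2+x_1}$ up to total degree $K$.
\end{lemma}

\begin{proof}
Let $\gamma_0=\mathcal N(0,VI_2)$ and $\gamma_1=\mathcal N(0,V+V^2)\otimes\mathcal N(V,V)$. Then
\begin{equation}
\Psi(x)=\int e^{x\cdot z/V-|x|^2/(2V)}\,w(z)\,\gamma_0(dz),\qquad
e^{x_0^2/2+x_1}=\int e^{x\cdot z/V-|x|^2/(2V)}\,\gamma_1(dz).
\end{equation}
It suffices to choose $w$ so that $w\gamma_0$ and $\gamma_1$ have the same moments up to degree $K$.

As $w$ ranges over polynomials with positive infimum, the moment vectors of $w\gamma_0$ form a convex cone in a finite-dimensional space. Suppose that this cone omits the moment vector of $\gamma_1$. A separating hyperplane then gives a nonzero polynomial $G$ with $\int G\,d\gamma_1\le0$ and $\int Gw\,d\gamma_0\ge0$ for all such $w$.

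Taking $w=h^2+c$ and letting $c\downarrow0$ gives $\int Gh^2\,d\gamma_0\ge0$ for every polynomial $h$. Polynomials are dense in $L^2((1+|G|)\gamma_0)$, because this measure has exponential moments. Hence $G\ge0$ everywhere, and so $\int G\,d\gamma_1>0$. This is a contradiction.
\end{proof}

The polynomial $\Psi$ depends only on $K$ and $V$. It is a constant of the algorithm, the same for every $M$ and every interferometer.

\subsection{Accuracy and cost}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $K$ from Eq.~\eqref{eq:K} and $\Psi$ from Lemma~\ref{lem:pos}. Define
\begin{equation}
F=\Psi_\circ(X_0,X)+\sum_{|d|\le K,\ \max_id_i\ge2}c_d\prod_iL_{d_i}(u_i).
\end{equation}

We first check positivity. Every diagram in the second term has a branch vertex, so that term is $\prec M^{-1/2}$. By Lemma~\ref{lem:wick}, the first term differs by $\prec M^{-1/8}$ from
\begin{equation}
\big(e^{[(V-\beta)\partial_0^2+(V-\beta')\partial_1^2]/2}w\big)(X_0,X).
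\end{equation}
Since $\beta,\beta'\le V$, this is a Gaussian average of $w$, and it is at least $\inf w>0$. Hence $F\ge\tfrac12\inf w$ except with negligible probability. Lemma~\ref{lem:rej} now samples intensities with density $F$, up to negligible error, in $\Ot(M^\omega)$ operations.

Next we compare marginals. Since $X_0$ and $X$ have no constant term, $\Psi_\circ(X_0,X)$ agrees up to degree $K$ in the $y_i$ with
\begin{equation}
\exp_\circ\big(\tfrac12X_0\circ X_0+X\big)=\exp_\circ(C_1+\dots+C_K).
\end{equation}
So $F$ has Laguerre coefficient $c_d$ for every $|d|\le K$. The rest of $F$ consists of boundedly many diagram sums, each with more than $K$ edges.

Let $|S|\le M^{1-\delta}$, so that $S$ is $\delta$-small by Lemma~\ref{lem:haar}(a). By Lemma~\ref{lem:diag}(a), those remaining diagram sums have marginals of norm $\Oh(\rho^{-K-1})$ on $S$. By Lemma~\ref{lem:tail}, the part of the true density of order above $K$ obeys the same bound. The two intensity laws on $S$ are therefore within $\Oh(M^{-A-\delta/6})$ in total variation. Drawing Poisson counts of means $\nu_iu_i$ maps the true intensity law to $p_S$ and cannot increase this distance, which proves Eq.~\eqref{eq:main}.
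\end{proof}

\end{document}
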